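\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\widecheck}[1]{\overset{\scriptscriptstyle\vee}{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\Tait}{\mathsf{Tait}}
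\newcommand{\eo}{\mathsf{eo}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\scal}{\mathsf{scal}}
\newcommand{\Kr}{K^{\mathsf r}}
\newcommand{\spinc}{spin\textsuperscript{c}}
\DeclareMathOperator{\grad}{grad}

\title{Monopole web homology and modulo orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the monopole Floer homology of a web with the real monopole Floer homology of a link, taken with non-exact perturbations. We deduce sharp vanishing theorems, and a formula for the framed homology of a planar web that proves the lower bound by Tait colourings conjectured by J.~Li.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{web} is a trivalent graph $K$ embedded in $S^3$, where closed circles are allowed as edges. A \emph{$1$-set} $s$ is a set of edges that meets every vertex exactly once. Its members are the \emph{$\mathsf c$-edges}. The remaining edges form a link $\Kr$, the \emph{real locus}, with $n(s)$ components. When we speak of the homology of $(K,s)$ we assume $\Kr\ne\emptyset$, which is automatic if $K$ has a vertex. We write $\Tait(K)$ for the number of \emph{Tait colourings}, the colourings of the edges by three colours that are distinct at each vertex.

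Kronheimer and Mrowka defined an instanton homology $J^\sharp(K)$, which vanishes exactly when $K$ has an embedded bridge \cite{KMweb} and has dimension at least $\Tait(K)$ when $K$ is planar \cite{KMdef}. Li \cite{Li} constructed a Seiberg-Witten counterpart, with three flavours $\widecheck\M,\widehat\M,\overline\M$ and a reduced group $\M^{\red}$, the image of $\widecheck\M\to\widehat\M$. A point $p$ on the real locus gives an operator $\upsilon$, whose mapping cone on the ``to'' complex defines the framed group $\widetilde\M$.

Li proved that $\M^{\red}$ vanishes for webs with an embedded bridge, and that it is nonzero for a family of webs built from braids \cite[Theorem~1.5, \S8.3]{Li}. For planar $K$ and a split unknot $U_1$ containing $p$, he conjectured that
\begin{equation}\label{eq:conj}
\dim\widetilde\M(K\sqcup U_1,p)\ge\Tait(K),
\end{equation}
and asked for a version whose rank equals $\Tait(K)$ \cite[\S10.1]{Li}. We replace the two theorems by necessary and sufficient conditions, and we compute the left side of \eqref{eq:conj}.

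\subsection{Statement of results}
Let $(Y,\iota)$ be the double cover of $S^3$ branched along $\Kr$, and let $L\subset Y$ be the link lying over the closed $\mathsf c$-edges. The group $\M^\circ(K,s)$ is the $\iota$-real monopole Floer homology of the \emph{bifold} $(Y,L)$, the orbifold with cone angle $\pi$ along $L$. It is a sum over real bifold \spinc{} structures $\fs$.

Call an orientation $o$ of $L$ \emph{admissible} if $\iota$ reverses it, and put
\[
\delta(o)=\mathrm{PD}[L,o]\in H^2(Y;\Z)/\text{torsion}.
\]
Divisibility of $\delta(o)$ always refers to this lattice. For a \spinc{} structure $\ft$ on the manifold $Y$ and a class $c\in H^2(Y;\R)$, let $\HMR^\circ(\ft,c)$ be the real monopole Floer homology \cite{Lireal} with period class $c$. We normalize so that $c=c_1(\ft)$ is the unperturbed theory. Coefficients are in $\F=\Z/2$ when $c$ is a multiple of $c_1(\ft)$, and in a Novikov field otherwise. Section~\ref{sec:period} explains why the groups of \cite{Li} need the same convention.

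\begin{thm}\label{thm:main}
The real bifold \spinc{} structures $\fs$ correspond bijectively to pairs $(o,\ft)$, where $o$ is admissible and $\ft$ is a \spinc{} structure on $Y$. For each flavour, and for the reduced groups, there is an isomorphism commuting with $\upsilon$:
\[
\M^\circ(K,s;\fs)\cong\HMR^\circ\bigl(\ft,\;c_1(\ft)-\tfrac12\delta(o)\bigr).
\]
\end{thm}

The groups therefore depend on the $\mathsf c$-edges only through the homology classes of their lifts.

\begin{thm}\label{thm:nonvan}
Let $(K,s)$ be any web with a $1$-set.
\begin{enumerate}[(i)]
\item $\overline\M(K,s)\ne0$ if and only if some $\delta(o)$ is divisible by $4$.
\item $\upsilon^{-1}\widehat\M(K,s)\neq0$ if and only if some $\delta(o)$ is divisible by an integer $\mu\ge4$.
\item $\upsilon^{-1}\M^{\red}(K,s)\neq0$ if and only if some nonzero $\delta(o)$ is divisible by an integer $\mu\ge5$.
\end{enumerate}
If $\Kr$ is an unlink, then (ii) and (iii) also hold without inverting $\upsilon$.
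\end{thm}

For planar webs the conditions are combinatorial. Let $G_s$ be the multigraph obtained by contracting each component of $\Kr$ to a vertex. An orientation of $G_s$ is a choice of direction on every $\mathsf c$-edge, including loops and circles. It is a \emph{modulo $\mu$ orientation} if the in-degree and out-degree are congruent modulo $\mu$ at every vertex, and it is \emph{Eulerian} if they are equal. Let $\eo(s)$ be the number of Eulerian orientations.

\begin{thm}\label{thm:planar}
Let $K$ be planar and let $s$ be a $1$-set.
\begin{enumerate}[(i)]
\item $\dim\widetilde\M(K,p,s)=2^{n(s)-1}\eo(s)$.
\item $\widehat\M(K,s)\neq0$ if and only if $G_s$ has a modulo $\mu$ orientation for some $\mu\ge4$. Otherwise all flavours vanish.
\item $\M^{\red}(K,s)\ne0$ if and only if $G_s$ has a non-Eulerian modulo $\mu$ orientation for some $\mu\ge5$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:tait}
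For every planar web $K$,
\[
\dim\widetilde\M(K\sqcup U_1,p)=\sum_s2^{n(s)}\eo(s)\ \ge\ \Tait(K).
\]
The group is zero exactly when $\Tait(K)=0$. Keeping one suitable \spinc{} structure for each $1$-set with $\eo(s)>0$ gives a summand of dimension exactly $\Tait(K)$.
\end{cor}

The closest earlier result to Theorem~\ref{thm:main} is W.~Chen's formula \cite{Chen} for the numerical Seiberg-Witten invariant of a $3$-orbifold in terms of that of the underlying manifold. Our proof uses a cobordism with a third end, modelled on $S^1$ times a teardrop. Positively curved extra ends appear in \cite[\S5]{KMOS} and \cite{Bloom}, and inserting a top generator at such an end imitates the handleslide maps of \cite{OS}. Section~\ref{sec:vary} proves real versions of results on non-exact perturbations due to Kronheimer and Mrowka \cite[\S\S31, 35]{KM} and D.~Wang \cite[\S6]{Wang}; see also \cite{CPPZ}.

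\subsection{Organization of the paper}
Section~\ref{sec:bifold} fixes the setting. Section~\ref{sec:pos} studies positive ends, and Section~\ref{sec:desing} uses them to prove Theorem~\ref{thm:main}. We vary the period class in Section~\ref{sec:vary} and treat unlinks and planar webs in Section~\ref{sec:unlink}. Examples are in Section~\ref{sec:ex}, and Section~\ref{sec:rem} records what is left open.

\section{Bifold singularities and period classes}\label{sec:bifold}
\subsection{Isotropy and orientations}\label{sec:iso}
Every \spinc{} structure on $Y$ has a unique compatible real structure up to isomorphism \cite[\S3]{Lireal}. Since $Y/\iota=S^3$, the involution acts by $-1$ on $H^1(Y;\R)$ and $H^2(Y;\R)$.

Along $L$, the local group $\Z/2$ acts on the spinor bundle of $\fs$ with eigenvalues $+1$ and $-1$. Its eigenlines are those of Clifford multiplication by a tangent vector to $L$. Hence there is a unique orientation $o$ for which, near $L$, the structure $\fs$ is the canonical one of the oriented normal plane field, twisted by a line bundle $E$ with trivial isotropy:
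\begin{equation}\label{eq:split}
S=E\oplus(E\otimes\check\nu).
\end{equation}
Here $\check\nu$ is the orbifold tangent bundle of the normal discs, oriented by $o$. A real structure is antilinear and preserves the line with trivial isotropy. It thus carries the $\pm i$-eigenline of $\rho(o)$ to the $\mp i$-eigenline of $\rho(\iota_*o)$, which forces $\iota_*o=-o$.

Write the uniformizing chart as $w=\tilde w^2$. Away from $L$, its derivative identifies $\check\nu$ with the smooth tangent bundle $\nu$ of the discs. Replacing $\check\nu$ by $\nu$ in \eqref{eq:split} gives a real \spinc{} structure $\ft=|\fs|$ on $Y$. For any admissible $o$ this operation can be reversed, which proves the bijection in Theorem~\ref{thm:main}. The derivative $2\tilde w$ has a simple zero in the chart, so
\begin{equation}\label{eq:c1}
c_1(\fs)=c_1(\ft)-\tfrac12\delta(o).
\end{equation}
We can also perform the operation on one $\iota$-orbit of components of $L$ at a time.

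\subsection{Non-exact perturbations}\label{sec:period}
Let $\check Y=(Y,L')$, where $L'$ is an invariant sublink of $L$, possibly empty. Given a closed imaginary $2$-form $\omega$ with $\iota^*\omega=-\omega$, replace $F_{B^t}$ in the Seiberg-Witten equations by $\cF_B=F_{B^t}-\omega$. The \emph{period class} is $c=[\frac{i}{2\pi}\cF_B]$. The theory of \cite{Li} is the case $\omega=0$, where $c=c_1(\fs)$. If $c\ne0$, there are no reducible critical points for small tame perturbations. The bar group is then zero, and we write $\HMR$ for the common value of the other groups.

We use closed forms on cobordisms in the same way. The \emph{energy} of a relative homotopy class $z$ is
\[
\cE(z)=\tfrac14\int\cF_A\wedge\cF_A .
\]
It is additive under gluing, and it differs from the usual topological energy by bounded terms coming from the critical points.

We take as given the analysis of \cite[\S\S4--6]{Li}, which is that of \cite{KM} applied to invariant bifold configurations. The form $\omega$ is a fixed smooth term and enters as in \cite[\S\S29--30]{KM}. We use the following facts.
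\begin{itemize}
\item Moduli spaces are regular for generic perturbations.
\item On nonempty moduli spaces $\cE$ is bounded below. An upper bound on $\cE$ gives compactness up to breaking, and leaves finitely many homotopy classes before blowing up.
\item The gluing theorem describes the codimension-one strata as recalled in Section~\ref{sec:maps}. This yields cobordism maps, chain homotopies, the composition law, and the long exact sequence relating the three flavours.
\end{itemize}

For the loop $z_u$ determined by $u\in H^1(Y;\Z)$ we have
\begin{equation}\label{eq:loops}
\cE(z_u)=-4\pi^2\langle u\cup c,[Y]\rangle,\qquad
\gr(z_u)=\tfrac12\langle u\cup c_1(|\fs|),[Y]\rangle .
\end{equation}
The first formula is Chern-Weil theory. The second is \cite[Lemma~8.16]{Lireal} when $L'=\emptyset$, and we prove it in general in Lemma~\ref{lem:index}. In \cite[\S4.4]{Li} it is stated with $c_1(\fs)$ in place of $c_1(|\fs|)$. That version needs correcting, because by \eqref{eq:c1} it need not give an integer.

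Consequently, the index need not control the energy, even when $\omega=0$. We therefore count a solution with weight $T^{\cE(z)}$ in the Novikov field
\[
\Lambda=\Bigl\{\textstyle\sum_jT^{a_j}: a_j\in\R,\ a_j\to+\infty\Bigr\}
\]
over $\F$. If $c\in\R\cdot c_1(|\fs|)$, then \eqref{eq:loops} bounds the energy in each dimension and the sums are finite. In that case we set $T=1$ and work over $\F$; for $\omega=0$ this is the complex of \cite{Li}. We use uncompleted groups. The completion of \cite{Li} changes only the summands with $c=c_1(|\fs|)=0$, and does not affect our statements.

A reducible critical point in the blow-up is a pair $\fa=(x,h)$. Here $x$ is a reducible critical point downstairs, and the \emph{height} $h=h(\fa)\in\Z$ lists the eigenvalues of the perturbed Dirac operator in increasing order. The point is \emph{(boundary-)stable} when the eigenvalue is positive, which we arrange to mean $h\geq0$. Otherwise it is \emph{unstable}. Irreducible points are given height $0$. The complex $\check C$ is spanned by the irreducible and stable points, $\hat C$ by the irreducible and unstable points, and $\bar C$ by the reducible points.

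\section{Positive ends}\label{sec:pos}
\subsection{The models}
Let $P$ be an orbifold with a reflection. We write $\bS(P)$ for one of two real orbifolds.
\begin{itemize}
\item \emph{Type I}: $S^1\times P$, with the product of the reflections of the two factors.
\item \emph{Type II}: two copies of $S^1\times P$, exchanged by the involution. The real theory is then the ordinary theory on one copy \cite[\S3.3]{Li}.
\end{itemize}
Let $S^2_j$ be the sphere with $j$ cone points of order two at the poles, for $j=0,1,2$, and put $Z_j=\bS(S^2_j)$. For $j=0,2$ we need two $3$-orbifolds with an outgoing end $S^2_j$.
\begin{itemize}
\item $B^3_j$ is the ball, with a singular diameter if $j=2$.
\item $N_j$ is $\R\times S^2_1$ with one point removed. The point lies over the smooth pole if $j=0$, and over the cone point if $j=2$. The two ends of $\R\times S^2_1$ are both regarded as incoming.
\end{itemize}
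Each of these has an $O(2)$-symmetry about its axis, which supplies the reflection. We consider real \spinc{} structures on $\bS(P)$ for which $c_1$ has degree $\pm\frac12$ on each $S^2_1$ and degree $0$ on $S^2_0$ and $S^2_2$.

\begin{lem}\label{lem:metric}
Each of these $P$ has an invariant metric and an anti-invariant closed imaginary $2$-form $\omega$, both cylindrical on the ends, such that $\frac{i}{2\pi}\omega$ represents $c_1$ and $\scal>2|\omega|$.
\end{lem}
\begin{proof}
For $j=0,2$, take $\omega=0$, with the round metric on $S^2_j$ and a torpedo metric on $B^3_j$.

Give $S^2_1$ a rotationally symmetric metric of Gauss curvature $\kappa>0$, with $\kappa$ constant near the poles. Then $\int\kappa=3\pi$. Choose a rotationally symmetric function $0\le\varphi<\kappa$ that vanishes near the poles and has $\int\varphi=\pi$. The form $\omega=\mp i\varphi\,\mathrm{vol}$ has the required properties.

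On $N_j$ the class $c_1$ is pulled back from $S^2_1$, since it vanishes on the third end. Pull back the metric and the form to $\R\times S^2_1$. Near the puncture $\omega=0$, and the Gromov-Lawson construction \cite{GL} creates a round cylindrical end there with positive scalar curvature. It can be done in the uniformizing chart and is $O(2)$-equivariant.
\end{proof}

We use the product metric on $\bS(P)$ and the pullback of $\omega$. The period class is zero, and the zeroth-order term $\frac14\scal+\frac12\rho(\omega)$ of the Weitzenb\"ock formula is uniformly positive on both $S^+$ and $S^-$.

\subsection{Solutions on the models}
The real connections with $\cF=0$ form a circle modulo gauge, parametrized by the holonomy along $S^1$. Restriction identifies the circle of $\bS(B^3_j)$ or $\bS(N_j)$ with that of each of its ends.

On each end, perturb by a small Morse function $f$ on this circle with one maximum and one minimum. Choose different critical points on different ends. The equation for reducible connections will be seen to be regular already. The further small perturbations needed for regularity can therefore be taken to vanish on the reducible locus, as in \cite[\S35.1]{KM}. Let
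\[
\fe=(\max f,-1)
\]
be the highest unstable critical point on $Z_j$.

\begin{lem}\label{lem:model}
Let $X$ be $\R\times Z_j$, $\bS(B^3_j)$ or $\bS(N_j)$. For small perturbations the following hold.
\begin{enumerate}[(a)]
\item All critical points on $Z_j$ are reducible, and $\cE(z)=0$ for every class $z$ on $X$.
\item No solution on $X$ has all its incoming limits unstable and its outgoing limit stable.
\item The number of isolated unparametrized trajectories from $\fe$ to any critical point is even.
\item Let $X=\bS(B^3_j)$ or $\bS(N_j)$, and let all incoming limits be $\fe$. Then there is exactly one isolated solution, and its outgoing limit is $\fe$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim of (a) is the three-dimensional case of the estimate \eqref{eq:weitz} below. The reducible critical points have $\cF=0$. So $\cF_A=da$ with $a$ closed near infinity, and $\cE(z)=0$ by Stokes' theorem.

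(b) Let $\epsilon$ be the size of the perturbations. As the energy is bounded, solutions are bounded modulo gauge on pieces of unit size, uniformly as $\epsilon\to0$. The perturbation of the curvature equation is therefore $O(\epsilon)$ pointwise, and that of the Dirac equation is an operator of norm $O(\epsilon)$ on $L^2$. With limits as in (b), the nonzero spinor $\phi$ of the blown-up solution decays exponentially on every end. The quadratic term of the curvature equation contributes non-negatively to the Weitzenb\"ock formula, so
\begin{equation}\label{eq:weitz}
C\epsilon^2\|\phi\|^2\ \ge\ \|D_A^+\phi\|^2\ \ge\ \|\nabla_A\phi\|^2+(\kappa_0-C\epsilon)\|\phi\|^2,
\end{equation}
with $\kappa_0>0$ independent of $\epsilon$. This is impossible for small $\epsilon$.

At a reducible solution $\cF_A=O(\epsilon)$, so the same estimate holds on $S^-$. We record the consequence that the perturbed Dirac operator $L^2_1\to L^2$ is then invertible.

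(d) By (b) the outgoing limit is unstable, so the solutions are reducible. On an end, the harmonic part $\eta(t)$ of the connection obeys $\dot\eta=-\beta(t)\grad f(\eta)$, where $\beta$ is the cut-off function of the perturbation. Subtract $\eta(t)-\eta(t_0)$ on each end, where $t_0$ is a time at which the perturbation has not yet been switched on. The result solves the unperturbed equation $\cF^+=0$ and has zero energy, so it has $\cF=0$.

The connections thus correspond to the points of the circle that lie in the unstable manifolds of the incoming limits and the stable manifold of the outgoing limit. The same argument applies to the linearized equation, and the intersections are transverse. When the incoming limits are maxima, we obtain one point if the outgoing limit is the maximum, and a $1$-manifold if it is the minimum.

Now fix the connection, and let the outgoing limit have height $-k$. Allowing the corresponding growth of the spinor crosses $k$ simple eigenvalues. Since the operator on $L^2$ is invertible, the kernel becomes $k$-dimensional, over $\R$ in type~I and over $\mathbb C$ in type~II. So an isolated solution has $k=1$ and outgoing limit $\fe$, and its spinor is unique up to scale. This spinor does have height $-1$ at each incoming end. Otherwise it would lie in a regular moduli space of negative dimension.

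(c) By (b), only unstable targets occur. The count in (d) gives one trajectory to $(\min f,-1)$ over each of the two flow lines of $f$. In type~I there are also two trajectories to $(\max f,-2)$, namely the two arcs of $\mathbb{RP}^1$ joining the eigenlines. No other isolated trajectories start at $\fe$.
\end{proof}

\subsection{Cobordism maps}\label{sec:maps}
Let $W$ be a real cobordism from $\check Y_-$ to $\check Y_+$ with some additional incoming ends of the form $Z_j$. Fix a real \spinc{} structure and a closed $2$-form on $W$ that restrict to the chosen ones on the ends. Define $\check m,\hat m,\bar m$ by the formulas of \cite[\S6.2]{Li}, counting the solutions whose limit at each additional end is $\fe$.

\begin{prop}\label{prop:maps}
\begin{enumerate}[(a)]
\item These are chain maps. The induced maps $m(W)$ respect the long exact sequences and the composition law. They commute with $\upsilon$ if the base points are joined by a fixed arc. They do not depend on the interior metric or tame perturbation, and they change only by a power of $T$ if $\omega$ is changed in the interior within its class in $H^2(W;\R)$.
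\item Suppose $W=X\cup_{Z_j}W'$, where $X$ is $\bS(B^3_j)$ or $\bS(N_j)$ with its model form. Then $m(W)=m(W')$.
\end{enumerate}
\end{prop}
\begin{proof}
Call an end \emph{obstructing} for a solution if it is incoming with a stable limit, or outgoing with an unstable limit. A solution with two or more obstructing ends is \emph{boundary-obstructed}. By \cite[Proposition~24.6.10]{KM} and \cite[\S6.1]{Li}, the broken solutions in codimension one are of three kinds:
\begin{enumerate}[(1)]
\item there is a single break at one end;
\item there are two breaks at one end, and the inner trajectory runs from a stable point to an unstable one;
\item the solution on $W$ is boundary-obstructed, and there is one break at each obstructing end.
\end{enumerate}
The other codimension-one strata consist of reducible solutions, or lie over the boundary of a parameter space.

(a) By Lemma~\ref{lem:model}(a) and (b), every rest point of a broken trajectory that starts at $\fe$ is unstable. An additional end is therefore never obstructing, and can break only as in (1). These strata cancel in pairs by Lemma~\ref{lem:model}(c). The members of a pair have equal weights, and they have equal restrictions to the compact part of $W$, where $\upsilon$ is evaluated. All the remaining strata are those of a cobordism with two ends. The identities of \cite[\S\S25--26]{KM} thus hold unchanged.

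Suppose $\omega$ changes by $d\alpha$, with $\alpha$ closed near $\partial W$. Then $\cE(z)$ changes by a multiple of $\int_{\partial W}\cF_A\wedge\alpha$, which is independent of $z$. The chain homotopy for the linear path of forms gives the last claim.

(b) Every real gauge transformation on $Z_j$ extends over $X$, so the two \spinc{} structures glue uniquely. Stretch the neck along $Z_j$ to length $R\in[0,\infty]$. At $R=\infty$, Lemma~\ref{lem:model}(b) shows that the limit of the solution on $X$ and all rest points along the neck are unstable. So the solution on $X$ has just one obstructing end, no trajectory on the neck is boundary-obstructed, and the new end of $W'$ is not obstructing.

The gluing along the neck is therefore unobstructed. The codimension-one stratum over $R=\infty$ consists of the products
\[
M(\fe,\dots,\fe;X;\mathfrak x)\times M(\mathfrak x,\fa;W';\fb),\qquad \mathfrak x\text{ unstable}.
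\]
By Lemma~\ref{lem:model}(d), only $\mathfrak x=\fe$ contributes to the count, and the first factor is then one point of weight $1$. Over finite $R$ the strata are as in (a). The family thus gives a chain homotopy between the maps for $W$ and $W'$.
\end{proof}

\section{Removing the bifold singularities}\label{sec:desing}
Let $\check Y=(Y,L')$ carry a real \spinc{} structure $\fs$ and a period class $c$. Let $L_1$ be one $\iota$-orbit of components of $L'$. Since $\iota$ reverses $o$, this is either one reflected circle or two exchanged circles. So it has a neighbourhood $\bS(D^2)$ of type I or II, in which $L_1=\bS(\{0\})$. Let $\check Y'=(Y,L'\setminus L_1)$, with the structure $\fs'$ obtained in Section~\ref{sec:iso} and the \emph{same} period class $c$.

Let $b$ be a small ball centred at the origin of $[-1,1]\times D^2$, and put
\[
W=([-1,1]\times Y)\setminus\bS(\operatorname{int}b).
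\]
Its singular set is the part of $[-1,0]\times L_1$ outside $\bS(b)$, together with $[-1,1]\times(L'\setminus L_1)$. The singular arc meets $\partial b$ once. Hence $W$ is a cobordism from $\check Y$ to $\check Y'$ with an additional end $Z_1$.

Outside $[-1,1]\times\bS(D^2)$, give $W$ the pullback of $\fs$. Inside, use the canonical \spinc{} structure of the product complex structure on $([-1,1]\times S^1)\times D^2$, twisted by $E$. Thus $S^+$ is given by \eqref{eq:split}, with $\check\nu$ the orbifold tangent bundle of the discs. The involution is antiholomorphic, so this is a real \spinc{} structure. It restricts to $\fs$ and $\fs'$ at the two ends.

The bundle $E$ extends over $b$. The section $\partial_w=(2\tilde w)^{-1}\partial_{\tilde w}$ trivializes $\check\nu$ away from the singular arc, and has a simple pole along it in the chart. So $c_1$ has degree $\pm\frac12$ on $\partial b$, as Section~\ref{sec:pos} requires.

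Let $\pi\colon W\to Y$ be the projection. The class $\pi^*c$ vanishes on $Z_1$, because $\pi(Z_1)$ lies in a union of solid tori. We can therefore extend the forms chosen on the three ends to a closed form on $W$ with period class $\pi^*c$.

Define a cobordism $\overline W$ from $\check Y'$ to $\check Y$ in the same way, using $[0,1]\times L_1$.

\begin{lem}\label{lem:index}
The index formula in \eqref{eq:loops} holds on $\check Y$.
\end{lem}
\begin{proof}
Pull back a real gauge transformation in the class $u$ to $W$. Applying it does not change the index, but it changes the relative class by a loop at each end. The loop on $Z_1$ has index zero, as the Dirac operators are invertible along it. So $\gr(z_u)$ is the same on $\check Y$ and $\check Y'$. Induction on the number of orbits reduces the claim to the smooth case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $m(W)$ is an isomorphism. Every real gauge transformation of $\check Y$ or $\check Y'$ extends over $W$ up to homotopy, so the \spinc{} structures on $W$ and $\overline W$ glue uniquely in either order.

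Consider first $W\cup_{\check Y'}\overline W$. Choose a round ball $b'$ in the interior of $[-2,2]\times D^2$, centred on the axis, that contains the two deleted balls. The singular set in $b'$ consists of two arcs, each running from a deleted ball to $\partial b'$. So $b'$ with the two balls deleted is $N_2$. Let $W'$ be the complement of $\bS(N_2)$ in the composite.

As a real \spinc{} bifold, $W'$ is also the complement of $\bS(B^3_2)$ in the product $[-2,2]\times\check Y$. In particular $c_1$ has degree zero on $\partial b'$. The period class vanishes on $\bS(N_2)$, so we may take $\omega$ to be the model form there. Proposition~\ref{prop:maps} now gives, up to powers of $T$,
\[
m(\overline W)\,m(W)=m\bigl(\bS(N_2)\cup W'\bigr)=m(W')=m\bigl(\bS(B^3_2)\cup W'\bigr)=\mathrm{id}.
\]
In the other composite, the singular set in $b'$ is one arc joining the two deleted balls. The same argument applies with $N_0$ and $B^3_0$, and shows that $m(W)\,m(\overline W)$ is a power of $T$.

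Suppose $c\in\R\cdot c_1(|\fs|)$. Loops at the additional ends have zero energy and zero index. By \eqref{eq:loops}, the energy is then bounded in each dimension on all these cobordisms. All the sums are finite, and we may set $T=1$.

Choose $p$ outside $\bS(D^2)$. Then $m(W)$ commutes with $\upsilon$. It respects the long exact sequences, so it also identifies the reduced groups. Starting from $c=c_1(\fs)$, remove the orbits of $L$ one at a time and apply \eqref{eq:c1}.
\end{proof}

\section{Varying the period class}\label{sec:vary}
We now work on the manifold $Y$. Fix $\ft$ and write $c_1=c_1(\ft)\in H^2(Y;\R)$.

\subsection{Period class zero}\label{sec:zero}
When $c=0$, all trajectories have bounded energy, so they represent finitely many homotopy classes before blowing up. On nonempty moduli spaces we therefore have
\begin{equation}\label{eq:bdd}
\gr_z(\fa,\fb)=h(\fa)-h(\fb)+O(1).
\end{equation}

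The reducible solutions form a torus $\T$ of dimension $b_1=b_1(Y)$. Perturb by a Morse-Smale function $f$ on $\T$, and by terms that vanish on the reducible locus. Reducible trajectories then lie over flow lines of $f$. Filter $\bar C$ by the Morse index.

Over a constant flow line there are two trajectories between consecutive heights. So the first differential of the spectral sequence is zero, and $\upsilon$ acts on the associated graded group by $(x,h)\mapsto(x,h-1)$. Over an isolated flow line, the spinors form an open dense subset of a real projective space. This space is a point exactly when the height changes by the spectral flow. Hence
\begin{equation}\label{eq:E2}
E^2=H_*\bigl(\T;\F[\upsilon^{\pm1}]\bigr),
\end{equation}
where the loop $u$ acts on the coefficients by $\upsilon^{\pm\gr(z_u)}$.

\begin{prop}\label{prop:bar}
\begin{enumerate}[(a)]
\item The operator $\upsilon$ is invertible on $\overline{\HMR}(\ft,0)$ and locally nilpotent on $\widecheck{\HMR}(\ft,0)$. Hence $\upsilon^{-1}\widehat{\HMR}(\ft,0)\cong\overline{\HMR}(\ft,0)$.
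\item $\overline{\HMR}(\ft,0)\neq0$. If $c_1$ is $2m$ times a primitive class, with $m>0$, then
\[
m\le\dim\overline{\HMR}(\ft,0)\le2^{b_1-1}m.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) The filtration is finite, and $\upsilon$ is invertible on the associated graded group. The map $\upsilon^N$ counts solutions with $\gr=N$, and generators of $\check C$ have $h\ge0$. So by \eqref{eq:bdd} it kills any given class for large $N$. Now localize the long exact sequence.

(b) Lift $\bar C$ to the universal cover of $\T$. This gives a $\Z$-graded complex $C_0$ of free modules over $\F[t_1^{\pm1},\dots,t_{b_1}^{\pm1}]$, where the $t_j$ are deck transformations. Choose them so that $t_{b_1}$ has degree $m$ and the others have degree zero, with $m=0$ if $c_1=0$. The cover is contractible, so the analogue of \eqref{eq:E2} shows that $H_q(C_0)=\F$ for every $q$.

Put $C_j=C_0/(1-t_1,\dots,1-t_j)$, so that $C_{b_1}=\bar C$. There are short exact sequences
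\[
0\to C_{j-1}\xrightarrow{\,1-t_j\,}C_{j-1}\to C_j\to0 .
\]
Any $t_l$ of degree zero acts as the identity on $H_q(C_0)=\F$. By induction, $1-t_l$ is nilpotent on $H_*(C_j)$. A nilpotent endomorphism of a nonzero space has nonzero cokernel. It follows that $1\le\dim H_q(C_j)\le2^j$ for all $q$, as long as $t_1,\dots,t_j$ have degree zero. This settles the case $m=0$.

If $m>0$, then $t_{b_1}$ is an isomorphism of nonzero degree. So $1-t_{b_1}$ is injective on $\bigoplus_qH_q(C_{b_1-1})$, with cokernel $\bigoplus_{0\le q<m}H_q(C_{b_1-1})$.
\end{proof}

\subsection{Continuation maps}
Fix $c\ne0$. Let $\cL$ be the Chern-Simons-Dirac functional for period class zero, without tame perturbation. It is invariant under the whole gauge group. The functional for period class $c$ is $\cL+\ell$, where $\ell$ is affine in the connection. Let $e(z)$ be the drop in $\ell$ along $z$. On loops, $2e$ is the energy \eqref{eq:loops} for the class $c$.

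Consider equations on $\R\times Y$ that agree with one or other of the two perturbed gradient flows, except on at most two unit intervals, where they interpolate. These include the continuation equations in both directions, their composites with any neck length, and homotopies from the composites to the constant equations.

\begin{lem}\label{lem:energy}
A solution $\gamma$ in temporal gauge that joins two critical points satisfies $\int\|\dot\gamma\|^2dt=e(z)+O(1)$. The error is bounded independently of $\gamma$ and of the neck length.
\end{lem}
\begin{proof}
The equation is $\dot\gamma=-\grad\cL-v_t$, where $\|v_t\|_{L^2}\le C(1+\|\Psi\|_{L^2})$ by tameness. Put $g=\|\grad\cL\|_{L^2}$. The Weitzenb\"ock formula gives
\[
\|F_{B^t}\|^2+\|\nabla_B\Psi\|^2+\|\Psi\|_{L^4}^4\le C(1+g^2).
\]
Hence $\|v_t\|\le\frac12g+C_1$, and
\begin{equation}\label{eq:mono}
\tfrac{d}{dt}\cL(\gamma)\le-\tfrac12g^2+C_1g .
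\end{equation}
The set $\{g\le2C_1\}$ contains the critical points of both flows. It is bounded in $L^2_1$ modulo gauge, so $|\cL|\le C_2$ on it. By \eqref{eq:mono}, $\cL(\gamma)$ is strictly decreasing whenever $|\cL(\gamma)|>C_2$. Both of its limits lie in $[-C_2,C_2]$, so $|\cL(\gamma(t))|\le C_2$ for all $t$.

Integrating \eqref{eq:mono} now bounds $\int g^2$ on every unit interval. So on unit intervals $\int\|\dot\gamma\|^2$ and the change in $\ell$ are bounded, and the potentials of the tame perturbations stay bounded along $\gamma$.

On an interval where $\gamma$ follows the flow of period class zero, $\int\|\dot\gamma\|^2$ is the drop of a bounded function. Compactness for trajectories of bounded energy then bounds the change in $\ell$, whatever the length of the interval. On an interval where $\gamma$ follows the other flow, $\int\|\dot\gamma\|^2$ equals the drop in $\ell$ plus a bounded amount. Adding these contributions proves the lemma.
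\end{proof}

Thus $e(z)$ is bounded below on nonempty moduli spaces, and an upper bound on it gives compactness.

\begin{prop}\label{prop:wall}
Let $c\neq0$.
\begin{enumerate}[(a)]
\item If $c=\lambda c_1$ with $\lambda<0$, then $\HMR(\ft,c)\cong\widehat{\HMR}(\ft,0)$.
\item If $c=\lambda c_1$ with $\lambda>0$, then $\HMR(\ft,c)\cong\widecheck{\HMR}(\ft,0)$.
\item If $c$ is not a multiple of $c_1$, then $\upsilon$ is nilpotent on $\HMR(\ft,c)$.
\end{enumerate}
The isomorphisms commute with $\upsilon$.
\end{prop}
\begin{proof}
The continuation maps are mutually inverse up to homotopy by the composition law, provided that the sums defining the maps and homotopies make sense. We check this in each case.

If $c=\lambda c_1$, then \eqref{eq:loops} gives
\[
\gr_z(\fa,\fb)=h(\fa)-h(\fb)-\frac{e(z)}{4\pi^2\lambda}+O(1).
\]
Fix $\fa$, and consider the possibly broken solutions of bounded index that start at $\fa$. In case (a) we use $\hat C$, where $h(\fb)\le0$. In case (b) we use $\check C$, where $h(\fb)\ge0$. In both cases $|h(\fb)|+e(z)/(4\pi^2|\lambda|)$ is bounded above. Since $e$ is bounded below on each piece of a broken solution, all the sums are finite. This proves (a) and (b).

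For (c), take the complexes of period class zero over $\Lambda$, with weights $T^{2e(z)}$. Let $\hat C^{\wedge}$ be the completion of $\hat C$ consisting of infinite sums whose coefficients tend to zero $T$-adically. By Lemma~\ref{lem:energy}, the weights are bounded below in valuation. Moreover, for given $\fa$, only finitely many pairs $(\fb,z)$ have bounded index and bounded $e(z)$. So the maps and homotopies converge, and $\HMR(\ft,c)\cong H(\hat C^\wedge)$.

By \eqref{eq:bdd}, the differential of $\hat C$ agrees with that of $\bar C$ at sufficiently negative heights. So $\hat C^\wedge/\hat C$ also has the Morse filtration. Its $E^2$ page is $H_*(\T;\mathcal A)$, where $\mathcal A$ is the space of null sequences in $\Lambda$ modulo those of finite support. A loop $u$ acts on $\mathcal A$ by $T^{2e(z_u)}$ times a shift by $\pm\gr(z_u)$.

Since $c$ is not a multiple of $c_1$, there is a loop $u$ with $\gr(z_u)=0$ and $e(z_u)\ne0$. It acts by a scalar other than $1$, so $E^2=0$. The same argument shows that $\bar C$ is acyclic with these weights. Therefore
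\[
\HMR(\ft,c)\cong H(\hat C^\wedge)\cong H(\hat C)\cong H(\check C).
\]
The first group is finite-dimensional, and $\upsilon$ is locally nilpotent on the last by \eqref{eq:bdd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvan}(i)--(iii)]
Since $Y$ is spin, $c_1(\ft)=2k$, where $k$ takes every value in $H^2(Y;\Z)/\text{torsion}$. By Theorem~\ref{thm:main}, the summand $(o,\ft)$ has period class $c=2k-\frac12\delta(o)$. Its bar group is nonzero exactly when $c=0$, that is, when $\delta(o)=4k$. This proves (i).

By Propositions~\ref{prop:bar} and~\ref{prop:wall}, the localized ``from'' group is nonzero exactly when $c=\lambda c_1$ with $\lambda\le0$. Equivalently, $\delta(o)=\mu k$ for a real number $\mu\ge4$. Replacing a nonzero $k$ by the primitive class in its direction makes $\mu$ an integer without decreasing it. This proves (ii).

When $c=0$, the reduced group is a quotient of the ``to'' group, so its localization vanishes. When $c\neq0$, it equals the ``from'' group. So for (iii) we keep precisely the cases with $k\ne0$ and $\mu>4$.
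\end{proof}

\section{Unlinks and planar webs}\label{sec:unlink}
\subsection{Spheres}
The following is the usual neck-stretching argument \cite[\S40]{KM}, \cite[\S8]{Li}, with attention to signs.

\begin{lem}\label{lem:sphere}
Let $\Sigma\subset Y$ be an embedded oriented sphere that is either reflected by $\iota$ or disjoint from $\iota(\Sigma)$. If $\langle c,\Sigma\rangle>0$ and $\langle c_1(\ft),\Sigma\rangle\ge0$, then $\HMR(\ft,c)=0$.
\end{lem}
\begin{proof}
Equivariantly insert round necks $[-R,R]\times\Sigma$, on which $\omega$ is a constant multiple of the area form. It suffices to show that there are no solutions for large $R$, since there are then none after a small tame perturbation.

Suppose there are solutions along a sequence $R\to\infty$. The maximum principle bounds their spinors, and hence their curvatures, uniformly. Their pullbacks to $S^1\times Y$ have total topological energy zero, and the contribution from outside the necks is bounded. So the energy on the necks is bounded, and on suitable unit segments it tends to zero.

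A limit on these segments is translation invariant. It therefore solves the vortex equations on $\Sigma$:
\[
\cF=i(|\alpha|^2-|\beta|^2)\,\mathrm{vol},\qquad\bar\partial\alpha=0,\qquad\bar\partial^*\beta=0,
\]
where $(\alpha,\beta)$ is a section of $E\oplus(E\otimes K_\Sigma^{-1})$. Since $\langle c,\Sigma\rangle>0$, we have $\beta\ne0$. But $\bar\beta$ is a holomorphic section of $K_\Sigma\otimes E^{-1}$, whose degree is $-1-\frac12\langle c_1(\ft),\Sigma\rangle<0$. This is a contradiction.
\end{proof}

Now let $\Kr$ be an unlink with $n$ components, so that $Y=\#_{n-1}S^1\times S^2$. Choose disjoint spanning discs $D_1,\dots,D_n$. Their preimages are reflected spheres $\Sigma_i$, which cut $Y$ into two sheets $V^\pm$. Orient them as the boundary of $V^+$. Then $\sum\Sigma_i=0$, and $\Sigma_1,\dots,\Sigma_{n-1}$ is a basis of $H_2(Y;\Z)$.

\begin{lem}\label{lem:dense}
If $n\ge2$, every nonempty open cone in $H_2(Y;\R)$ contains the class of a reflected sphere.
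\end{lem}
\begin{proof}
For $i\ne j$, tube $D_i$ to the boundary of a small neighbourhood of $D_j$. This gives a new system of discs. The two sheets are exchanged over the neighbourhood of $D_j$, so the class $\Sigma_j$ changes sign. The classes $\Sigma_l$ with $l\neq i,j$ do not change. Since the sum is still zero, $\Sigma_i$ becomes $\Sigma_i+2\Sigma_j$.

Taking $i=n$ changes the sign of a single basis vector. Combining such moves, we can also add $\pm2$ times any basis vector to another. By the Euclidean algorithm with even quotients, every primitive class congruent to $\Sigma_1$ modulo $2$ arises from a disc. These classes are dense in direction: for any integral $v$, divide $2Nv+\Sigma_1$ by its odd divisibility and let $N\to\infty$.
\end{proof}

\begin{thm}\label{thm:unlink}
Let $\Kr$ be an unlink with $n$ components. Consider the summand $(o,\ft)$, and write $\delta=\delta(o)$ and $c_1(\ft)=2k$.
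\begin{enumerate}[(a)]
\item If $\delta=k=0$, then $\widehat\M$ is free of rank $2^{n-1}$ over $\F[\upsilon]$, $\M^{\red}=0$, and $\dim\widetilde\M=2^{n-1}$.
\item If $\delta=4k\ne0$, then $\widehat\M\cong\overline\M\ne0$ and $\widecheck\M=\M^{\red}=\widetilde\M=0$.
\item If $\delta=\mu k\neq0$ with $\mu>4$ real, then $\widecheck\M=\widehat\M=\M^{\red}\neq0$ and $\overline\M=\widetilde\M=0$.
\item In every other case all the groups vanish.
\end{enumerate}
In (b) and (c), the nonzero groups have dimension between $m$ and $2^{n-2}m$, where $m$ is the divisibility of $k$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:main}, with $c=2k-\frac12\delta$. In case (a) we obtain the unperturbed real monopole Floer homology of the unlink, which is as stated by \cite[\S14]{Lireal}; see also \cite[\S9]{Li}.

Suppose that $c$ is nonzero and is not a negative multiple of $c_1(\ft)$. Then the conditions $\langle c,x\rangle>0$ and $\langle c_1(\ft),x\rangle\ge0$ hold on a nonempty open cone. Lemmas~\ref{lem:sphere} and~\ref{lem:dense} give $\HMR(\ft,c)=0$, which proves (d).

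If $k\neq0$, this applies in particular to $c=c_1(\ft)$. So $\widecheck{\HMR}(\ft,0)=0$ by Proposition~\ref{prop:wall}(b), and hence $\widehat{\HMR}(\ft,0)\cong\overline{\HMR}(\ft,0)$. This gives (b), by Proposition~\ref{prop:bar}.

In case (c), Proposition~\ref{prop:wall}(a) identifies $\HMR(\ft,c)$ with the same group $\overline{\HMR}(\ft,0)$. The operator $\upsilon$ is invertible on it, so its mapping cone is acyclic. The dimension bounds are those of Proposition~\ref{prop:bar}(b).
\end{proof}

This proves the last assertion of Theorem~\ref{thm:nonvan}. It also shows that, when $\Kr$ is an unlink, every nonzero summand is defined over $\F$.

\subsection{Planar webs}
\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The real locus is an unlink. Choose the discs $D_i$ above the plane of $K$, meeting it only along their boundaries. The interior of a $\mathsf c$-edge misses the discs, so it has one lift in each sheet. Directing the lift in $V^+$ identifies the admissible orientations of $L$ with the orientations of $G_s$.

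An arc directed from the $i$-th component to the $j$-th lifts to a circle that enters $V^+$ through $\Sigma_i$ and leaves it through $\Sigma_j$. The lifts of a $\mathsf c$-circle miss all the spheres. Therefore
\[
\langle\delta(o),\Sigma_i\rangle=\operatorname{indeg}(i)-\operatorname{outdeg}(i).
\]
The $\Sigma_i$ generate $H_2(Y;\Z)$. So $\delta(o)$ is divisible by $\mu$ exactly for the modulo $\mu$ orientations, and is zero exactly for the Eulerian ones. Parts (ii) and (iii) follow from Theorems~\ref{thm:nonvan} and~\ref{thm:unlink}. Only case (a) of Theorem~\ref{thm:unlink} contributes to the framed group, and it occurs once for each Eulerian orientation. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tait}]
The based $1$-sets of $K\sqcup U_1$ are those that do not contain $U_1$, so they are the $1$-sets of $K$. The unknot adds an isolated vertex to $G_s$, and Theorem~\ref{thm:planar}(i) gives the formula.

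By Euler's theorem, $\eo(s)>0$ exactly when every component of $\Kr$ contains an even number of vertices. This is also the condition for $s$ to be the set of edges of the first colour in a Tait colouring, and there are then $2^{n(s)}$ such colourings. Hence
\[
\Tait(K)=\sum_{\eo(s)>0}2^{n(s)}.
\]
This gives the inequality and the vanishing criterion. For the last assertion, keep one Eulerian orientation for each such $s$, together with the torsion structure $\ft$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{exmp}[Bridges]
Suppose a sphere disjoint from $\Kr$ meets the $\mathsf c$-edges transversely, and let $\Sigma$ be one of its two lifts. Assume $0<|\langle\delta(o),\Sigma\rangle|<4$. Then $\langle c,\Sigma\rangle=2\langle k,\Sigma\rangle-\frac12\langle\delta(o),\Sigma\rangle$ is nonzero, and it has the sign of $\langle k,\Sigma\rangle$ when the latter is nonzero. By Lemma~\ref{lem:sphere}, all the summands with this orientation vanish, in every flavour.

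For an embedded bridge the intersection number is $\pm1$ for every $o$, so we recover \cite[Theorem~1.5]{Li}. Only the algebraic intersection number in $Y$ matters.
\end{exmp}

\begin{exmp}[Braids]
Let $K_\gamma$ be the web obtained by attaching the ends of an $N$-strand braid $\gamma$ to two parallel circles, and let $s_\gamma$ be the set of strands. The strands miss two disjoint spanning discs, so $\delta(o)=N-2j$ in $H^2(S^1\times S^2)=\Z$, where $j$ strands point downwards. Here $n=2$, and the bounds in Theorem~\ref{thm:unlink} coincide. Summing $m$ over $0<m<|N-2j|/4$ gives, for every braid,
\[
\dim\M^{\red}(K_\gamma,s_\gamma)=\sum_{j=0}^N\binom Nj\binom{\lceil|N-2j|/4\rceil}{2}.
\]
This is nonzero exactly when $N\ge5$. For $N=5$ it equals $2$, in agreement with the pentagonal prism and the Petersen graph in \cite[\S9]{Li}.
\end{exmp}

\begin{exmp}[Hamiltonian cycles]
Suppose $\Kr$ is a knot passing through every vertex, and $K$ has no circles. Then $H^2(Y;\R)=0$, so $\M^\circ(K,s)$ is the sum of $2^{|s|}$ copies of $\HMR^\circ(\Kr)$, however the $\mathsf c$-edges are embedded. For the tetrahedron this gives four towers for each $1$-set. The examples of \cite[\S9]{Li} count fewer isotropy types for the tetrahedron and some of the prisms, but each $\mathsf c$-arc contributes its own factor of two.
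\end{exmp}

\begin{exmp}[Hopf link]
Planarity cannot be dropped from \eqref{eq:conj}. Let $K$ be the Hopf link, so that $\Tait(K)=9$, and consider $K\sqcup U_1$.

If both components of $K$ are real, the cover is $\mathbb{RP}^3\#(S^1\times S^2)$. It has an invariant metric of positive scalar curvature, and its two torsion structures contribute dimension $4$ in total. If both are $\mathsf c$-edges, then $Y=S^3$, and the four admissible orientations contribute dimension $4$.

If exactly one is a $\mathsf c$-edge, its lift is a single circle on which $\iota$ acts freely. There is then no admissible orientation, and so no real bifold \spinc{} structure. (This kind of component is not considered in the existence statement of \cite[\S3.1]{Li}.) The total dimension is $8$.
\end{exmp}

\section{Remarks}\label{sec:rem}
\subsection{The four-colour theorem}
By the four-colour theorem \cite{AH}, a planar web has a Tait colouring if and only if it has no bridge. Corollary~\ref{cor:tait} therefore gives the planar counterpart of the non-vanishing theorem of \cite{KMweb}: the group $\widetilde\M(K\sqcup U_1,p)$ is zero if and only if $K$ has a bridge. Conversely, by the same corollary, that statement implies the four-colour theorem. Of the two properties sought in \cite[\S10.1]{Li}, we have thus established the one about rank, and shown that non-vanishing of the framed group is equivalent to the colouring problem. We do not obtain a new proof of the four-colour theorem.

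\subsection{What remains to be computed}
In cases (b) and (c) of Theorem~\ref{thm:unlink} with $n\ge3$, we have only bounded the dimension. Its exact value depends on the higher differentials that follow \eqref{eq:E2}. When $\Kr$ is not an unlink, Theorem~\ref{thm:nonvan} does not decide whether the $\upsilon$-torsion vanishes. Theorem~\ref{thm:main} reduces that question to one about the link $\Kr$.

\end{document}
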